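\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\irs}{i_{\rm RS}}

\title{The replica formula for rank-one matrix estimation\\ from a single sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mutual information between a random vector and a noisy observation of its outer product converges, after normalization, to the minimum of a one-variable potential. We give a short proof of this replica formula for every prior of bounded support. The idea is to let the parameter of Guerra's interpolation depend on the configuration being summed over. The resulting sum rule yields one bound when the parameter is constant, and the opposite bound when it is the rounded overlap of the configuration with the signal. No concentration estimate for the interacting system is needed, either for its overlap or for its free energy. The only limit theorem used is the law of large numbers for independent real variables.
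\end{abstract}

Let $\bS=(S_1,\dots,S_n)$ have independent entries with a known law $P_0$, and suppose that each product $S_iS_j/\sqrt n$ is observed in noise. How much do the observations reveal about $\bS$? This question underlies simple models of sparse principal component analysis and community detection. Its answer for large $n$ was predicted by statistical physics \cite{LKZ} and established, for discrete priors whose potential has at most three stationary points, by Barbier, Dia, Macris, Krzakala, Lesieur and Zdeborov\'a \cite{BDMKLZ}.

The upper bound on the mutual information follows from a short interpolation \cite{KXZ}. The lower bound has been the hard half, and each of its known proofs brings in further machinery. We show that the same interpolation gives both halves once its parameter is allowed to vary with the configuration. The proof is self-contained and makes no assumption on the shape of the potential.

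\section{Setting and main results}

\subsection{The Gaussian noise setting}

Throughout, $P_0$ is a probability measure supported in $[-B,B]$, with second moment $v$. For a fixed noise variance $\Delta>0$, we observe the symmetric matrix $\bW$ with entries
\begin{equation}\label{model}
W_{ij}=\frac{S_iS_j}{\sqrt n}+\sqrt\Delta\,Z_{ij},\qquad 1\le i\le j\le n,
\end{equation}
where the $Z_{ij}$ are standard Gaussian, independent of each other and of $\bS$. We write $\lambda=1/\Delta$. Constants denoted by $C$ or hidden in $O(\cdot)$ depend only on $B$ and $\lambda$. Many other noise models reduce to \eqref{model} by universality \cite{KXZ,ZR}, so we consider this case only.

\subsection{Main result}

For $r\in\R$, and for independent $S\sim P_0$ and $Z\sim\mathcal N(0,1)$, put
\begin{equation}\label{ell}
\ell(r;s,z)=\ln\int P_0(dx)\,e^{\sqrt{|r|}\,zx+rsx-|r|x^2/2},\qquad \psi(r)=\E\,\ell(r;S,Z).
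\end{equation}
Negative values of $r$ will be needed only in the proof. The replica symmetric potential of \cite{BDMKLZ} is
\begin{equation}\label{potential}
\irs(E;\Delta)=\frac{(v-E)^2+v^2}{4\Delta}-\psi\Big(\frac{v-E}{\Delta}\Big),\qquad E\in[0,v].
\end{equation}

\begin{theorem}[Replica formula]\label{main}
For every $P_0$ of bounded support and every $\Delta>0$,
\[
\lim_{n\to\infty}\frac1n I(\bS;\bW)=\min_{E\in[0,v]}\irs(E;\Delta).
\]
\end{theorem}

This contains Theorem~1 of \cite{BDMKLZ}, where $P_0$ has finite support and $\irs$ has at most three stationary points. We record two consequences, neither of which enters the proof of the theorem.

\begin{corollary}[Rate of convergence]\label{rate}
For all $n\ge1$,
\[
-\frac{C}{\sqrt n}\le \frac1n I(\bS;\bW)-\min_{E\in[0,v]}\irs(E;\Delta)\le\frac Cn .
\]
\end{corollary}

\begin{corollary}[Matrix mean-square error]\label{mmse}
Let $\Delta$ be a point at which the limit in Theorem~\ref{main} is differentiable, which excludes at most countably many values. Then $\irs(\cdot\,;\Delta)$ has a unique minimizer $E_*$ in $[0,v]$, and
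\[
{\rm Mmmse}_n:=\frac1{n^2}\E\big\|\bS\bS^\intercal-\E[\bS\bS^\intercal\mid\bW]\big\|_{\rm F}^2\longrightarrow v^2-(v-E_*)^2 .
\]
\end{corollary}

\subsection{Discussion}

Guerra's method replaces the matrix observation by $n$ scalar observations of signal-to-noise ratio $\lambda q$. The error is a difference of two squares. The positive one measures the distance from $q$ to the overlap between a configuration $\bx$ and the signal. The negative one measures the distance from $q$ to the overlap between two configurations. For constant $q$, Bayes' rule shows that the positive square dominates, which gives the easy bound.

For the other bound we give each configuration its own parameter $q(\bx)$, equal up to rounding to its overlap with the signal. The positive square is then negligible by construction. Two configurations now carry different parameters, which produces cross terms. These combine into a square and a variance, and \emph{both come with a minus sign}, so they can be discarded. What remains is a maximum of finitely many averages of independent scalar variables.

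The argument never determines which overlap the posterior prefers. For this reason, phase transitions require no special treatment. It says nothing about algorithms, and we do not revisit the results of \cite{BDMKLZ} on message passing or on the vector mean-square error.

\subsection{Relation to other works}

Special cases of the formula were obtained in \cite{KM,DM,DAM}. The upper bound on $I(\bS;\bW)$ is due to Krzakala, Xu and Zdeborov\'a \cite{KXZ}, who used Guerra's interpolation \cite{G}. The constant-parameter half of our proof is their argument. The lower bound of \cite{BDMKLZ} combines state evolution for approximate message passing, spatial coupling and analytic continuation. Lelarge and Miolane \cite{LM} removed the condition on stationary points, and also allowed unbounded priors and finite rank, by the Aizenman--Sims--Starr cavity scheme. Barbier and Macris \cite{BM} introduced adaptive interpolation, in which the parameter varies with the interpolation time. Mourrat \cite{M} derived the formula from a Hamilton--Jacobi equation. These three approaches all add side information to the model and use it to control the fluctuations of the overlap.

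The closest work, and the simplest earlier proof we know, is that of El Alaoui and Krzakala \cite{EK}. Following Franz and Parisi \cite{FP}, they slice the configurations according to their overlap with the signal. They then
\begin{enumerate}
\item[(i)] exchange the expectation over the noise with the maximum over slices, using Gaussian concentration for each restricted free energy and a maximal inequality;
\item[(ii)] bound each slice by a second, two-parameter interpolation;
\item[(iii)] exchange the expectation over the signal with the maximum, using another concentration bound;
\item[(iv)] reduce the resulting max--min formula to the replica formula through the inequality $\psi(-r)\le\psi(r)$ for $r\geq 0$, which they prove by a third interpolation, between $P_0$ and its symmetrization.
\end{enumerate}
We owe to their paper the idea of matching the scalar channel to a discretized overlap with the signal, the discarding of the two-replica square, and the statement of the inequality in (iv).

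Our contribution is to treat all slices within one Gibbs measure, so that the maximum is taken only after the coordinates have been decoupled. Step (i) then disappears, along with the restricted free energies and the max--min formula. Step (ii) becomes a second use of the identity that gives the easy bound, and step (iii) becomes the law of large numbers. We also observe that the inequality in (iv) is just the nonnegativity of a relative entropy. Nothing is lost quantitatively: the error in \cite{EK} is $O(n^{-1/2}\ln n)$, against $O(n^{-1/2})$ in Corollary~\ref{rate}. Finer corrections, under further conditions, are found in \cite{EKJ}.

Linear Gaussian processes with an index-dependent amplitude are a classical comparison device, going back to Chevet and Gordon \cite{Go}. We have not seen the sum rule of Lemma~\ref{sumrule} elsewhere.

\section{Two examples: sparse spikes and two communities}

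For a Bernoulli prior of mean $\rho$ we have $v=\rho$ and, for $r\ge0$,
\[
\psi(r)=\E\ln\big(1-\rho+\rho\,e^{\sqrt rZ+rS-r/2}\big).
\]
When $\rho$ is small, the potential has two local minima over a range of $\Delta$, and message passing can stop at the wrong one. This is the regime for which \cite{BDMKLZ} needs spatial coupling. In our proof every value of the overlap, up to rounding, contributes a term to a finite sum, and the largest term selects the global minimum of the potential.

The Gaussian model for two communities of proportions $\rho$ and $1-\rho$ has prior
\[
P_0=\rho\,\delta_{\sqrt{(1-\rho)/\rho}}+(1-\rho)\,\delta_{-\sqrt{\rho/(1-\rho)}},\qquad v=1 .
\]
This prior is centered, so state evolution does not leave its starting point, and \cite{BDMKLZ} introduces a small bias that is later removed. Here no bias is needed. For $\rho=1/2$ the function $\psi(r)=\E\ln\cosh(r+\sqrt{|r|}\,Z)-|r|/2$ is even. For other $\rho$, the two signs of the overlap are not equivalent, and Lemma~\ref{scalar} shows that the negative sign never does better.

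\section{Proofs}

The proof rests on one interpolating system. We define it, state two lemmas and deduce the results. The lemmas are proved last.

Let $Z'_1,\dots,Z'_n$ be standard Gaussian variables, independent of each other and of everything else. For $\bx\in[-B,B]^n$, $a\in\R$ and $t\in[0,1]$, set
\begin{align*}
H_t(\bx)&=\sum_{i\le j}\Big(\sqrt{\tfrac{t\lambda}{n}}\,Z_{ij}x_ix_j+\tfrac{t\lambda}{n}S_iS_jx_ix_j-\tfrac{t\lambda}{2n}x_i^2x_j^2\Big),\\
h_t(\bx,a)&=\sqrt{(1-t)\lambda|a|}\,\sum_i Z'_ix_i+(1-t)\lambda\Big(a\sum_iS_ix_i-\frac{|a|}2\sum_ix_i^2-\frac{na^2}4\Big).
\end{align*}
Let $q(\bx)=q(\bx,\bS)$ be any bounded measurable real function of the configuration and the signal. It may not depend on the Gaussian variables. Define
\[
f(t)=\frac1n\,\E\ln\int P_0^{\otimes n}(d\bx)\,e^{H_t(\bx)+h_t(\bx,q(\bx))}.
\]
We write $\langle\cdot\rangle_t$ for the average over two independent samples $\bx,\bx'$ from the probability measure proportional to $e^{H_t(\bx)+h_t(\bx,q(\bx))}P_0^{\otimes n}(d\bx)$. Inside these brackets we abbreviate
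\[
q=q(\bx),\qquad q'=q(\bx'),\qquad R_*=\bx\cdot\bS/n,\qquad R=\bx\cdot\bx'/n .
\]

At $t=1$ the function $q$ plays no role, and $F_n:=f(1)$ is the free energy of the model. Indeed, $e^{H_1(\bx)}$ is the likelihood ratio of $\bW$ under the signal $\bx$ against pure noise, so $I(\bS;\bW)=\E H_1(\bS)-nF_n$. Since $\E H_1(\bS)=\frac\lambda{2n}\sum_{i\le j}\E[S_i^2S_j^2]$, this gives
\begin{equation}\label{IF}
\frac1nI(\bS;\bW)=\frac{\lambda v^2}4-F_n+O(1/n).
\end{equation}
At $t=0$ we have $H_0=0$. For a fixed number $a$, the integral of $e^{h_0(\bx,a)}$ factorizes:
\begin{equation}\label{phin}
\phi_n(a):=\frac1n\ln\int P_0^{\otimes n}(d\bx)\,e^{h_0(\bx,a)}=\frac1n\sum_{i=1}^n\ell(\lambda a;S_i,Z'_i)-\frac{\lambda a^2}4 .
\end{equation}
The summands are i.i.d.\ and square integrable, because $|\ell(r;S,Z)|\le\sqrt{|r|}\,B|Z|+\frac32|r|B^2$. The mean of $\phi_n(a)$ is $\phi(a):=\psi(\lambda a)-\lambda a^2/4$, a continuous function by dominated convergence. By \eqref{potential}, $\irs(v-a;\Delta)=\lambda v^2/4-\phi(a)$. In view of \eqref{IF}, Theorem~\ref{main} therefore says that
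\[
F_n\longrightarrow\phi^*:=\max_{a\in[0,v]}\phi(a).
\]

\begin{lemma}[Sum rule]\label{sumrule}
For every function $q$ as above,
\begin{equation}\label{SR}
F_n=f(0)+\frac\lambda4\int_0^1\E\Big[2\big\langle(R_*-q)^2\big\rangle_t-\big\langle(R-\sqrt{|qq'|})^2\big\rangle_t-\big(\langle q^2\rangle_t-\langle|q|\rangle_t^2\big)\Big]dt+\varepsilon_n,
\end{equation}
where $|\varepsilon_n|\le\lambda B^4/(2n)$.
\end{lemma}

\begin{lemma}[Range of the parameter]\label{scalar}
We have $\phi(a)\le\phi^*$ for all $a\in\R$.
\end{lemma}

\medskip
\noindent\textbf{Proof of Theorem~\ref{main}.}
\emph{First take $q$ constant}, equal to a maximizer $a\in[0,v]$ of $\phi$. Then $f(0)=\phi^*$ by \eqref{phin}, and the variance term in \eqref{SR} vanishes. The measure $\langle\cdot\rangle_t$ is the posterior law of $\bS$ given the observations
\[
\big(\sqrt{t\lambda/n}\,S_iS_j+Z_{ij}\big)_{i\le j}\quad\text{and}\quad\big(\sqrt{(1-t)\lambda a}\,S_i+Z'_i\big)_{i\le n}.
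\]
Conditionally on these, $\bS$, $\bx$ and $\bx'$ are i.i.d., so $R_*$ and $R$ have the same law under $\E\langle\cdot\rangle_t$. (This is the Nishimori identity.) The integrand in \eqref{SR} thus equals $\E\langle(R-a)^2\rangle_t\ge0$, and
\begin{equation}\label{lower}
F_n\ge\phi^*-C/n .
\end{equation}

\emph{Now take $q$ to be the rounded overlap.} Fix $\delta\in(0,1]$ and let
\[
q(\bx)=\delta\Big\lfloor\frac{\bx\cdot\bS}{n\delta}\Big\rfloor .
\]
This function takes values in the finite set $A=\delta\mathbb Z\cap[-M,M]$, where $M=B^2+1$. We have $(R_*-q)^2\le\delta^2$ for every configuration, and the two subtracted terms in \eqref{SR} are nonnegative. Hence $F_n\le f(0)+\lambda\delta^2/2+C/n$. Since $e^{h_0(\bx,q(\bx))}\le\sum_{a\in A}e^{h_0(\bx,a)}$, formula \eqref{phin} gives
\[
f(0)\le\frac1n\E\ln\sum_{a\in A}e^{n\phi_n(a)}\le\E\max_{a\in A}\phi_n(a)+\frac{\ln|A|}n .
\]
By Lemma~\ref{scalar}, it follows that
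\begin{equation}\label{upper}
F_n\le\phi^*+\E\max_{a\in A}|\phi_n(a)-\phi(a)|+\frac{\lambda\delta^2}2+\frac{C+\ln|A|}n .
\end{equation}
For each of the finitely many $a\in A$, the law of large numbers gives $\E|\phi_n(a)-\phi(a)|\to0$. So $\limsup_nF_n\le\phi^*+\lambda\delta^2/2$. Letting $\delta\to0$ and recalling \eqref{lower}, we obtain $F_n\to\phi^*$. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{rate}.}
The right-hand inequality follows from \eqref{IF} and \eqref{lower}. For the left-hand one, take $\delta=n^{-1/2}$ in \eqref{upper}, so that $|A|\le C\sqrt n$. For $y\in[0,\sqrt M]$, put $D_\pm(y)=\phi_n(\pm y^2)-\phi(\pm y^2)$. By \eqref{ell}, $|\partial_y\ell(\pm\lambda y^2;S,Z)|\le C(1+|Z|)$. Thus $D_\pm'(y)$ is an average of $n$ i.i.d.\ centered variables of variance at most $C$. As $D_\pm(0)=0$,
\[
\E\max_{a\in A}|\phi_n(a)-\phi(a)|\le\int_0^{\sqrt M}\E\big(|D_+'(y)|+|D_-'(y)|\big)\,dy\le\frac C{\sqrt n}.
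\]
Insert this in \eqref{upper} and use \eqref{IF}. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{mmse}.}
We use the I-MMSE relation \cite{GSV}: if $U$ is a square-integrable random vector, $G$ is an independent standard Gaussian vector and $Y=\sqrt\lambda\,U+G$, then $\frac d{d\lambda}I(U;Y)=\frac12\E\|U-\E[U\mid Y]\|^2$, and this derivative is nonincreasing in $\lambda$. Take $U=(S_iS_j/\sqrt n)_{i\le j}$. Then $g_n(\lambda):=I(\bS;\bW)/n$ is concave and $g_n'=\frac14{\rm Mmmse}_n+O(1/n)$. Its limit $g$ is concave, hence differentiable outside a countable set, and $g_n'(\lambda_0)\to g'(\lambda_0)$ at each point $\lambda_0$ of differentiability.

Let $E_*$ be any minimizer of the potential at such a point, and put $r=\lambda_0(v-E_*)$. Theorem~\ref{main} and Lemma~\ref{scalar}, with $a=r/\lambda$, give
\[
g(\lambda)\le\frac{\lambda v^2}4+\frac{r^2}{4\lambda}-\psi(r)\qquad\text{for all }\lambda>0,
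\]
with equality at $\lambda_0$. The derivatives of the two sides therefore agree at $\lambda_0$, that is, $4g'(\lambda_0)=v^2-(v-E_*)^2$. This determines $E_*\in[0,v]$ and identifies the limit of ${\rm Mmmse}_n$. \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{sumrule}.}
Introduce the vectors $u(\bx)=\sqrt{\lambda/n}\,(x_ix_j)_{i\le j}$ and $w(\bx)=\sqrt{\lambda|q(\bx)|}\,\bx$. With $\bZ=(Z_{ij})_{i\le j}$ and $\bZ'=(Z_i')_{i\le n}$, the exponent in the definition of $f$ is
\[
\sqrt t\,\bZ\cdot u(\bx)-\frac t2\|u(\bx)\|^2+t\,u(\bx)\cdot u(\bS)
+\sqrt{1-t}\,\bZ'\cdot w(\bx)-\frac{1-t}2\|w(\bx)\|^2+(1-t)n\lambda\Big(qR_*-\frac{q^2}4\Big).
\]
Since $u$, $w$ and $q$ are bounded, $f$ is continuous on $[0,1]$ and may be differentiated under the expectation on $(0,1)$. Neither $u$ nor $w$ depends on $(\bZ,\bZ')$. Gaussian integration by parts, conditionally on $\bS$, therefore gives
\begin{align*}
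\E\langle\bZ\cdot u(\bx)\rangle_t&=\sqrt t\;\E\big\langle\|u(\bx)\|^2-u(\bx)\cdot u(\bx')\big\rangle_t,\\
\E\langle\bZ'\cdot w(\bx)\rangle_t&=\sqrt{1-t}\;\E\big\langle\|w(\bx)\|^2-w(\bx)\cdot w(\bx')\big\rangle_t .
\end{align*}
The squared norms cancel in the derivative, leaving
\[
nf'(t)=\E\Big\langle u(\bx)\cdot u(\bS)-\frac12u(\bx)\cdot u(\bx')+\frac12w(\bx)\cdot w(\bx')-n\lambda\Big(qR_*-\frac{q^2}4\Big)\Big\rangle_t .
\]
The inner products are
\[
w(\bx)\cdot w(\bx')=n\lambda\sqrt{|qq'|}\,R,\qquad
u(\bx)\cdot u(\by)=\frac\lambda{2n}(\bx\cdot\by)^2+\frac\lambda{2n}\sum_ix_i^2y_i^2,
\]
and the last term lies in $[0,\lambda B^4/2]$. Up to an error of at most $\lambda B^4/(2n)$, we thus have
\begin{align*}
f'(t)&=\frac\lambda4\E\Big\langle2R_*^2-R^2+2\sqrt{|qq'|}\,R-4qR_*+q^2\Big\rangle_t\\
&=\frac\lambda4\E\Big\langle2(R_*-q)^2-\big(R-\sqrt{|qq'|}\big)^2-\big(q^2-|qq'|\big)\Big\rangle_t .
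\end{align*}
The two samples are independent, so $\langle|qq'|\rangle_t=\langle|q|\rangle_t^2$. Integrating over $t$ gives \eqref{SR}. \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{scalar}.}
Let $a\ge0$, $r=\lambda a$ and $Y=\sqrt r\,S+Z$. The density of $Y$ with respect to the standard Gaussian law is $L(y)=\int P_0(dx)\,e^{\sqrt r\,xy-rx^2/2}$. By \eqref{ell} and the symmetry of $Z$, we have $\psi(r)=\E\ln L(Y)$ and $\psi(-r)=\E\ln L(-Y)$. Jensen's inequality gives
\[
\phi(-a)-\phi(a)=\E\ln\frac{L(-Y)}{L(Y)}\le\ln\E\frac{L(-Y)}{L(Y)}=\ln\E L(-Z)=0 .
\]
It remains to treat $a>v$. Since $I(S;Y)=\E[\sqrt r\,SY-rS^2/2]-\psi(r)=rv/2-\psi(r)$,
\[
\frac{\lambda v^2}4-\phi(a)=\frac\lambda4(a-v)^2+I\big(S;\sqrt{\lambda a}\,S+Z\big).
\]
Both terms on the right are nondecreasing for $a\ge v$, the second by the data processing inequality. Hence $\phi(a)\le\phi(v)\le\phi^*$ for such $a$. \qed

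\end{document}
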